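\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hmargin=3cm,vmargin=3.3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\SC}{\mathscr{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\CalH}{\mathcal{H}}
\newcommand{\CalA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
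\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lmd}{\underline{\dim}_{\mathrm{M},\exp}}
\newcommand{\umd}{\overline{\dim}_{\mathrm{M},\exp}}
\renewcommand{\subset}{\subseteq}

\title{Optimally Spread Out Measures and Exact Thresholds\\
for Phase Transitions in Approximation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\SC$ be a totally bounded subset of a quasi-Banach space, with covering numbers
$\cn(\SC,\eps)$. Matt, Riegler, and Voigtlaender proved that, under a weak convexity
condition, $\SC$ carries a probability measure whose small-ball probabilities reproduce
every exponent below the lower power-exponential Minkowski dimension of $\SC$. Under the
same condition, we construct measures that reproduce the covering numbers themselves,
\[
  \mu^\ast\bigl(B(x,\rho_n 2^{-n})\bigr)\le \frac{1}{\cn(\SC,2^{-n})}
  \qquad\text{for all } x \text{ and } n,
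  \tag{$\ast$}
\]
and we determine the optimal loss $(\rho_n)$ in the radius. The covering numbers may grow
in an arbitrary way.

To state the criterion, group the scales into blocks, opening a new block whenever the
increment of the metric entropy has doubled. For a compact convex set, $(\ast)$ can be
achieved if the block suprema of $(\rho_n)$ are small in $\ell^1$. For a compact image of
the unit ball of a space of type $q$, smallness in $\ell^q$ suffices. We also prove
converse statements. They show that the $\ell^1$ condition cannot be relaxed for any order
of growth of the entropy, and that the $\ell^2$ condition is necessary and sufficient, up
to absolute constants, for \emph{every} compact operator from a Hilbert space to a Banach
space.

As consequences, we obtain an integral test for Hausdorff measures at the critical exponent
and a sharp phase transition for lossy compression that does not require the Minkowski
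dimension to exist. In dimension $d$, the optimal uniform loss for convex sets is of order
$\log d$. For unit balls of Besov spaces we find the exact integral test for all parameters.
The critical exponent itself is attained precisely when the fine index is infinite.
\end{abstract}

\section{Introduction, main results, and applications}

Every probability measure on a set $\SC$ gives mass at least $1/\cn(\SC,\eps)$ to some ball
of radius $\eps$. For one fixed $\eps$, the uniform distribution on a maximal
$\eps$-separated set shows that this is sharp up to a constant factor in the radius. In this
paper, we determine how closely a single measure can match this bound on all scales at once.

Our starting point is the main theorem of Matt, Riegler, and Voigtlaender
\cite[Section~1.3]{MRV}. Let $\X$ be a quasi-Banach space, and let
$\varnothing\ne\SC\subset\X$ satisfy their \emph{Condition}~$(\zeta)$: for certain
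$C_0,\alpha>0$,
\[
  \sum_{k=1}^\infty \frac{x_k}{C_0\,k^\alpha}\in\SC
  \qquad\text{for all } x_1,x_2,\ldots\in\SC. \tag{$\zeta$}
\]
The theorem provides a Borel probability measure $\mu$ concentrated on $\SC$ that is
\emph{critical}. This means that its outer measure satisfies
\begin{equation}\label{eq:smallball}
  \mu^\ast(B(x,r))\le\exp\bigl(-c(s)\,r^{-s}\bigr)
  \qquad\text{for } x\in\X,\ 0<r<r_0(s),
\end{equation}
whenever
\[
  0<s<\lmd(\SC):=\liminf_{\eps\downarrow0}
  \frac{\log_2\log_2\cn(\SC,\eps)}{\log_2(1/\eps)} .
\]
We write $\umd(\SC)$ for the corresponding limit superior.

Criticality retains a single exponent of the covering numbers. It does not decide whether
\eqref{eq:smallball} can hold at $s=\lmd(\SC)$, or which correction is needed there. It is
also void when $\lmd(\SC)=0$, as for classes of analytic functions. We strengthen the
theorem in two directions:
\begin{itemize}
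\item We compare $\mu^\ast(B(x,r))$ with the covering numbers on every scale, with no loss
  in the exponent. The loss in the radius depends only on how often the increments of the
  entropy have doubled (Theorem~\ref{thm:main}).
\item We prove that this loss is optimal (Theorem~\ref{thm:converse}). For several classes
  of sets, this characterizes all achievable small-ball estimates up to a constant factor
  in the radius (Corollary~\ref{cor:exact}).
\end{itemize}
Section~\ref{sub:blocks} introduces the necessary notions, and Section~\ref{sub:main}
states the two theorems. Applications follow in Sections~\ref{sub:consequences}
and~\ref{sub:besov}. Earlier work is discussed in Section~\ref{sub:related}.

\subsection{Doubling blocks, profiles, and admissible weights}\label{sub:blocks}

Throughout, $\X$ is a quasi-Banach space with triangle constant $K$, so that
$\|x+y\|\le K(\|x\|+\|y\|)$. Unless stated otherwise, $\SC\subset\X$ is totally bounded and
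has at least two points. For $n\in\Z$, put
\[
  h(n):=\log_2\cn(\SC,2^{-n}),\qquad \Delta(n):=h(n)-h(n-1).
\]
One may think of $\Delta(n)$ as the dimension of $\SC$ that is visible at scale $2^{-n}$.

\begin{definition}\label{def:blocks}
Let $n_1:=\min\{n: h(n)>0\}$. As long as $n_k<\infty$, define
\[
  D_k:=\Delta(n_k),\qquad
  n_{k+1}:=\inf\{n>n_k:\Delta(n)>2D_k\},\qquad
  I_k:=\{n\in\Z: n_k\le n<n_{k+1}\}.
\]
The sets $I_k$ are the \emph{blocks} of $\SC$. For $n\in I_k$ we write $k(n):=k$.
\end{definition}

Since $D_1\ge1$, we have
\begin{equation}\label{eq:kbound}
  2^{k-1}\le D_k\le h(n)\quad\text{and}\quad k\le n-n_1+1\qquad\text{for } n\in I_k .
\end{equation}
If there are only finitely many blocks, then $\Delta$ is bounded, and $\cn(\SC,\eps)$ grows
at most polynomially in $1/\eps$.

\begin{definition}\label{def:profile}
A \emph{profile} is a sequence $\rho=(\rho_n)_{n\ge n_1}$ in $[0,\infty)$. A Borel
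probability measure $\mu$ on $\X$ \emph{attains} $\rho$ if
\[
  \mu^\ast\bigl(B(x,\rho_n2^{-n})\bigr)\le\frac1{\cn(\SC,2^{-n})}
  \qquad\text{for all } x\in\X \text{ and all } n \text{ with } \rho_n>0 .
\]
We call $\rho$ \emph{attainable} if it is attained by a measure concentrated on a compact
subset of $\SC$. If there are only finitely many blocks, we allow a compact subset of
$\overline{\SC}$. For $0<q<\infty$, set
\[
  [\rho]_q:=\Bigl(\sum_k\,\sup_{n\in I_k}\rho_n^q\Bigr)^{1/q}.
\]
\end{definition}

A sequence $w=(w_k)_{k\in\N}$ of positive numbers is \emph{admissible} for $\SC$ if there is
$z\in\X$ such that $z+\sum_kw_kx_k$ converges to an element of $\SC$ for all
$x_1,x_2,\ldots\in\SC$. Condition~$(\zeta)$ is the case $w_k=1/(C_0k^\alpha)$, $z=0$.

If $w$ is admissible, then fixing $x_3,x_4,\ldots$ shows that $\SC$ contains a translate of
$w_1\SC+w_2\SC$, and hence translates of $w_1\SC$ and $w_2\SC$. Combining these inclusions
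gives
\begin{equation}\label{eq:theta}
  z_0+\theta\,(\SC+\SC)\subset\SC\qquad\text{for some } z_0\in\X,
\end{equation}
with $\theta=w_1w_2$. We fix any $\theta>0$ for which \eqref{eq:theta} holds. Comparing
diameters shows that $\theta\le\frac12$.

\subsection{Main results}\label{sub:main}

Recall that a Banach space $\Y$ has \emph{type $q\in[1,2]$ with constant $\tau$} if
$\EE\|\sum_k\xi_ky_k\|^q\le\tau^q\sum_k\|y_k\|^q$ for all finite families $(y_k)$, where the
$\xi_k$ are independent random signs. We denote the closed unit ball of $\Y$ by $B_\Y$.

\begin{theorem}[Existence]\label{thm:main}
Let $\SC$ be a totally bounded subset of a quasi-Banach space $\X$ with $\#\SC\ge2$.
\begin{enumerate}[label=(\roman*)]
\item If $w$ is admissible for $\SC$, then the profile $\rho_n=c\,w_{k(n)}$ is attainable,
  where $c>0$ depends only on $K$ and $\theta$.
\item Assume that one of the following holds:
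  \begin{enumerate}[label=(\alph*)]
  \item $q=1$, and $\SC$ is closed and convex;
  \item $0<q\le1$, the set $\SC$ is closed, and $a\SC+b\SC\subset\SC$ whenever
    $|a|^q+|b|^q\le1$;
  \item $1\le q\le2$, and $\SC=T(B_\Y)$ for a bounded linear map $T:\Y\to\X$ on a Banach
    space of type $q$ with constant $\tau$.
  \end{enumerate}
  Then every profile with $[\rho]_q\le c$ is attainable. Here $c>0$ depends only on $K$,
  $q$, and, in case (c), on $\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}See Section~\ref{sub:assemble}.\end{proof}

\begin{remark}\label{rem:source}
Suppose that $\SC$ satisfies Condition~$(\zeta)$. For $2^{-n}\le\eps<2^{1-n}$, apply
\eqref{eq:kbound} to $n-1$ and use $k(n)\le k(n-1)+1$. Part~(i) then gives, for all
$x\in\X$ and all small $\eps$,
\begin{equation}\label{eq:zeta}
  \mu^\ast\Bigl(B\Bigl(x,\frac{c\,\eps}{\kappa(\eps)^\alpha}\Bigr)\Bigr)
  \le\frac1{\cn(\SC,\eps)},\qquad
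  \kappa(\eps):=\min\bigl\{\log_2\tfrac1\eps,\ \log_2\log_2\cn(\SC,\eps)\bigr\}.
\end{equation}
Taking $\eps=r^{s/s'}$ with $s<s'<\lmd(\SC)$ yields \eqref{eq:smallball}.

This recovers the theorem of \cite{MRV}, apart from two simple cases. If $\lmd(\SC)=0$,
which covers the case of finitely many blocks, then any Dirac mass in $\SC$ is critical. If
$\SC$ is not totally bounded, it contains an infinite $\eps_0$-separated set. One then
applies Lemma~\ref{lem:series} with $V_k$ uniform on $\lceil\exp(2^k)\rceil$ of its points.
\end{remark}

The converse concerns two classes of sets. A Banach space $\Y$ is \emph{$q$-uniformly convex
with constant $\eta>0$} if
\[
  \Bigl\|\frac{y+y'}2\Bigr\|^q+\eta\,\|y-y'\|^q\le\frac{\|y\|^q+\|y'\|^q}2
  \qquad\text{for all } y,y'\in\Y.
\]
Hilbert spaces satisfy this with $q=2$ and $\eta=\frac14$.

Next, take finitely or countably many non-zero Euclidean spaces $(H_j,|\cdot|)$ of finite
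dimension, and numbers $a_j>0$, tending to zero in the infinite case. For $0<q<\infty$, the
associated \emph{$q$-ellipsoid} is the compact set
\[
  \Bigl\{x=(x_j)_j:\ x_j\in H_j,\ \sum_j\bigl(|x_j|/a_j\bigr)^q\le1\Bigr\}
\]
in the $c_0$-sum of the $H_j$, which carries the norm $\|x\|=\sup_j|x_j|$.

\begin{theorem}[Optimality]\label{thm:converse}
Assume that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\SC=T(B_\Y)$, where $T\neq0$ is a compact linear map from a $q$-uniformly convex
  space $\Y$ with constant $\eta$ to a Banach space $\X$;
\item $\SC$ is a $q$-ellipsoid, where $0<q<\infty$.
\end{enumerate}
If a profile $\rho$ is attained by a measure with $\mu^\ast(\SC)=1$, then $[\rho]_q\le C$.
Here $C$ depends only on $q$ and, in case (a), on $\eta$.
\end{theorem}

\begin{proof}See Section~\ref{sub:cover}.\end{proof}

\begin{corollary}\label{cor:exact}
Let $\SC$ be a $q$-ellipsoid with $0<q\le2$. Alternatively, let $q=2$ and $\SC=T(B_\Y)$ for a
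non-zero compact operator $T$ from a Hilbert space to a Banach space. Then, with constants
depending only on $q$,
\[
  [\rho]_q\le c\quad\Longrightarrow\quad\rho\text{ is attainable}
  \quad\Longrightarrow\quad[\rho]_q\le C .
\]
\end{corollary}

\begin{proof}
All these sets are compact, and Theorem~\ref{thm:converse} applies to them. For $q\le1$, a
$q$-ellipsoid falls under case (b) of Theorem~\ref{thm:main}(ii). For $1\le q\le2$, every
$\ell^q$-sum of Hilbert spaces has type $q$ with constant $1$, so case (c) applies.
\end{proof}

The entropy of any set with property \eqref{eq:theta} agrees, up to constants, with that of
some $q$-ellipsoid; see Lemma~\ref{lem:ellipsoid}. Hence no assumption on the order of growth
of $\log\cn(\SC,\eps)$ allows one to weaken the condition on $[\rho]_q$ in
Theorem~\ref{thm:main}(ii). Particular convex sets can behave better, as case (c) shows. We
do not give a criterion for each individual convex set.

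Since the constants do not depend on the dimension, the theorems are also informative for
finite-dimensional sets.

\begin{corollary}\label{cor:finite}
There is an absolute constant $c>0$ such that every non-empty compact convex subset $\SC$ of
a $d$-dimensional normed space carries a probability measure $\mu$ with
\[
  \mu\Bigl(B\Bigl(x,\frac{c\,\eps}{\log_2(2d)}\Bigr)\Bigr)\le\frac1{\cn(\SC,\eps)}
  \qquad\text{for all } x \text{ and all } \eps>0 .
\]
The factor $\log_2(2d)$ cannot be replaced by $o(\log d)$.
\end{corollary}

\begin{proof}See Appendix~\ref{app:ellipsoid}.\end{proof}

\subsection{Consequences regarding Hausdorff measures and lossy compression}
\label{sub:consequences}

\subsubsection{An integral test at the critical exponent}

Fix $s>0$. We call $\psi:(0,1]\to(0,\infty)$ a \emph{correction} if $\psi$ is non-decreasing,
$\psi(r)/r$ is non-increasing, and $\psi(r)/r\to\infty$ as $r\downarrow0$. It defines the
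gauge function
\[
  f_\psi(r):=\exp\bigl(-(\psi(r)/r)^s\bigr),\qquad f_\psi(0):=0,
\]
with associated Hausdorff measure $\CalH^{f_\psi}$. Constant corrections correspond to
\eqref{eq:smallball}.

\begin{theorem}\label{thm:integral}
Let $\psi$ be a correction, and assume that $\log\cn(\SC,\eps)\asymp\eps^{-s}$ for small
$\eps$.
\begin{enumerate}[label=(\roman*)]
\item Let $\SC$ and $q$ be as in Theorem~\ref{thm:main}(ii). If
  $\int_0^1\psi(r)^q\,\frac{dr}r<\infty$, then some probability measure concentrated on a
  compact subset of $\SC$ satisfies $\sup_x\mu^\ast(B(x,r))=o(f_\psi(r))$. In particular,
  $\CalH^{f_\psi}(\SC)=\infty$.
\item Let $\SC$ and $q$ be as in Theorem~\ref{thm:converse}. If
  $\int_0^1\psi(r)^q\,\frac{dr}r=\infty$, then $\CalH^{f_\psi}(\SC)=0$. Moreover, there are
  no $c>0$ and measure $\mu$ with $\mu^\ast(\SC)>0$ such that
  $\sup_x\mu^\ast(B(x,r))\le f_\psi(r)^c$ for all small $r$.
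\end{enumerate}
\end{theorem}

\begin{proof}See Appendix~\ref{app:integral}.\end{proof}

For example, consider a set as in Corollary~\ref{cor:exact} with
$\log\cn(\SC,\eps)\asymp\eps^{-s}$. The estimate
\begin{equation}\label{eq:log}
  \mu^\ast(B(x,r))\le\exp\bigl(-c\,r^{-s}(\log\tfrac1r)^{-\beta s}\bigr)
\end{equation}
can be achieved if and only if $\beta>1/q$. In particular, \eqref{eq:smallball} fails at the
critical exponent for every probability measure on such a set.

\subsubsection{Lossy compression}

An $m$-bit decoder has a \emph{codebook} $\CalA_m\subset\X$ with $\#\CalA_m\le2^m$, and its
error at $x$ is at least $\dist(x,\CalA_m)$. The optimal worst-case error is
$\delta_m:=\inf_{\CalA_m}\sup_{x\in\SC}\dist(x,\CalA_m)$. The supremum of all $t$ with
$\delta_m=\mathcal O(m^{-t})$ equals $t^\ast:=1/\umd(\SC)$; see \cite[Section~1.4.1]{MRV}.

\begin{corollary}\label{cor:compression}
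Let $w$ be non-increasing and admissible for $\SC$, and let $\mu$ attain the profile
$c\,w_{k(n)}$ from Theorem~\ref{thm:main}(i). For every sequence of codebooks, $\mu$-almost
every $x$ satisfies
\[
  \dist(x,\CalA_m)\ge\frac c2\,w_{\lceil\log_2m\rceil+3}\;\delta_{m+\lceil2\log_2m\rceil}
  \qquad\text{for all sufficiently large } m .
\]
In particular, for the weights of Condition~$(\zeta)$, the elements with
$\dist(x,\CalA_m)=\mathcal O(m^{-t})$ for some $t>t^\ast$ form a $\mu$-null set.
\end{corollary}

\begin{proof}See Appendix~\ref{app:compression}.\end{proof}

The phase transition thus always occurs at the optimal rate $t^\ast$. In \cite{MRV}, the null
set property is stated for $t>1/\lmd(\SC)$, which leaves a gap if $\lmd(\SC)<\umd(\SC)$.

\subsection{Implications for Besov spaces}\label{sub:besov}

For Besov balls, the integral test holds for all parameters, and its exponent is the fine
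index. We use the spaces on domains from \cite[Section~1.11]{Tri06}, which are defined by
restriction from $\R^d$.

\begin{theorem}\label{thm:besov}
Let $\varnothing\neq\Omega\subset\R^d$ be open and bounded, and let
$0<p_1,p_2,q,q_2\le\infty$. Let $\SC$ be the unit ball of $B^{s_1}_{p_1,q}(\Omega)$. Let $\X$
be $B^{s_2}_{p_2,q_2}(\Omega)$, or $F^{s_2}_{p_2,q_2}(\Omega)$ with $p_2<\infty$. Assume that
$s_1-s_2>d\,(1/p_1-1/p_2)_+$, and put $s:=d/(s_1-s_2)$.
\begin{enumerate}[label=(\roman*)]
\item If $q<\infty$, then the conclusions of both parts of Theorem~\ref{thm:integral} hold
  with this $q$. Thus, for every correction $\psi$,
  \[
    \CalH^{f_\psi}(\SC)=
    \begin{cases}
      \infty,&\text{if }\int_0^1\psi(r)^q\,\frac{dr}r<\infty,\\
      0,&\text{otherwise.}
    \end{cases}
  \]
\item If $q=\infty$, then some probability measure on $\SC$ satisfies \eqref{eq:smallball} at
  the critical exponent $s$.
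\end{enumerate}
\end{theorem}

\begin{proof}See Appendix~\ref{app:besov}.\end{proof}

\subsection{Related work}\label{sub:related}

\subsubsection{Critical measures and generalized dimensions}

Critical measures were introduced by Grohs, Klotz, and Voigtlaender \cite{GKV}, who
constructed them on Besov and Sobolev balls in $L^2$ from random wavelet series. The
existence part of Theorem~\ref{thm:besov} uses this type of series. Kloeckner \cite{Klo} and
Helfter \cite{Hel} used product measures to compute generalized Hausdorff dimensions of
Hilbert cubes and H\"older balls.

The closest work is \cite{MRV}. From it we take the idea of adding independent, damped random
elements of separated sets and conditioning on all but one summand. The proof in
\cite[Section~2.1]{MRV} yields more than criticality. In our terminology, it attains
$\rho_n\asymp n^{-\alpha}$, where necessarily $\alpha>1$. This gives \eqref{eq:log} with
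$\beta=\alpha$, and it would also suffice for the last sentence of
Corollary~\ref{cor:compression}.

That construction spends one weight on each dyadic scale, whereas ours spends one weight on
each block, however long. For instance, if $\log\cn(\SC,\eps)$ grows like a power of
$\log(1/\eps)$, then \eqref{eq:zeta} loses $(\log\log\frac1\eps)^\alpha$ in place of
$(\log\frac1\eps)^\alpha$. When the blocks have bounded length, Theorem~\ref{thm:main}(i) is
essentially what the earlier construction gives with general weights. In that regime, the
improvement consists in Theorem~\ref{thm:main}(ii)(c), which for Hilbert balls lowers the
threshold in \eqref{eq:log} from $1$ to $\frac12$, and in the exact criteria.

\subsubsection{Metric entropy of convex sets and chaining}

Lemma~\ref{lem:exchange} is a rescaled version of a super-multiplicativity inequality of
Artstein, Milman, and Szarek \cite[Section~4]{AMS}, adapted to \eqref{eq:theta}. The
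rescaling is the usual argument for the monotonicity of the local entropy of convex sets;
see, e.g., \cite{Ney}.

The functionals of Lemma~\ref{lem:functional} in the uniformly convex case, as well as the
selection of dominant indices in Proposition~\ref{prop:cover}, are borrowed from Talagrand's
work on generic chaining \cite{Tal}. See also van Handel \cite{vH}, who connects chaining
with real interpolation and treats $\ell^q$-balls with $q>1$. For
$\log\cn(\SC,\eps)\asymp\eps^{-s}$, the summability in Theorem~\ref{thm:converse}(a) can be
deduced from Talagrand's ellipsoid theorem \cite[Section~4.1]{Tal}. Those results work with
nets of size $2^{2^n}$ and so do not resolve constant factors in the entropy. We need to
count exactly, which is what leads to the blocks. For relations between Besov regularity and
coding errors, see \cite{KP}.

\subsubsection{Gaussian small-ball probabilities}

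Kuelbs and Li \cite{KL} related Gaussian small-ball probabilities to metric entropy, and
Mourtada \cite{Mou} recently gave a two-sided characterization without regularity
assumptions. In those works the measure is given. Here we optimize over all measures on a
given set.

\subsection{Notation}

Complex spaces are regarded as real spaces. We write $B(x,r)=\{y:\|x-y\|\le r\}$ and
$t_+=\max\{t,0\}$. The number $\cn(\SC,\eps)$ is the least number of balls of radius $\eps$
with centers in $\SC$ that cover $\SC$. A set is \emph{$\eps$-separated} if distinct points
have distance greater than $\eps$. A maximal $\eps$-separated subset of $\SC$ is an
$\eps$-net, so it has at least $\cn(\SC,\eps)$ points. A ball of radius $\eps/(2K)$ contains
at most one point of an $\eps$-separated set.

Balls in a quasi-normed space need not be Borel sets, so we use the outer measure
$\mu^\ast(M)=\inf\{\mu(A):A\supseteq M\text{ Borel}\}$. The Hausdorff measure $\CalH^f(M)$ is
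the limit as $\delta\downarrow0$ of $\inf\sum_if(\diam M_i)$, the infimum being over countable
covers of $M$ by sets of diameter at most $\delta$. If $\mu^\ast(B(x,r))\le af(r)$ for all $x$
and all small $r$, then subadditivity gives $\CalH^f(M)\ge\mu^\ast(M)/a$. This is the
\emph{mass distribution principle}.

\subsection{Structure of the remainder of the paper}

Section~\ref{sec:existence} proves Theorem~\ref{thm:main}, and Section~\ref{sec:converse}
proves Theorem~\ref{thm:converse}. Both rest on the entropy inequalities of
Section~\ref{sub:entropy}. The proofs of the applications are collected in
Appendix~\ref{app}.

\section{Existence of optimally spread out measures}\label{sec:existence}

The main step is to find one random vector that is optimally spread out on all scales of a
block. We take the uniform distribution on a separated set near the finest scale of the
block. If a coarser ball contained too many of its points, then \eqref{eq:theta} would let us
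copy this cluster to every coarse location, producing more separated points than $\SC$ can
hold. The error in this count is a multiple of $D_k$, and shrinking the radius by a constant
factor removes it.

\subsection{Entropy inequalities}\label{sub:entropy}

In this subsection and the next, we only assume \eqref{eq:theta}. Set
\[
  \gamma:=\bigl\lceil\log_2(8K^3/\theta^2)\bigr\rceil .
\]

\begin{lemma}\label{lem:exchange}
Let $a,b,m\in\Z$ with $a,b\ge m$. If $\varnothing\ne P\subset\SC$ is $2^{-b}$-separated and
lies in a ball of radius $2^{-m}$, then
\[
  h(a)+\log_2\#P\le h(a+b-m+\gamma).
\]
In particular, $\log_2\#P\le h(b+\gamma)-h(m)$.
\end{lemma}

\begin{proof}
Let $S\subset\SC$ be a maximal $2^{-a}$-separated set. Put $t_0:=2^{m-a}/(4K^2)<1$, and
choose a power $t=\theta^j$, $j\in\N$, with $\theta t_0<t\le t_0$. By \eqref{eq:theta}, the
set $\SC$ contains a translate of $\theta\SC$, hence one of $t\SC$, and hence one of
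$\theta(S+tP)$.

Let $(u,p)\ne(u',p')$ belong to $S\times P$. If $u=u'$, then
$\|(u+tp)-(u'+tp')\|>\theta t_02^{-b}$. If $u\ne u'$, then
$t\|p-p'\|\le2Kt_02^{-m}=2^{-a}/(2K)$, and therefore
\[
  \|(u+tp)-(u'+tp')\|\ge\frac{\|u-u'\|}K-t\|p-p'\|>\frac{2^{-a}}{2K}\ge\theta t_02^{-b}.
\]
Thus $\SC$ contains a $\theta^2t_02^{-b}$-separated set with $\#S\cdot\#P$ points. Since
$\theta^2t_02^{-b}\ge2K\cdot2^{-(a+b-m+\gamma)}$ and $\#S\ge2^{h(a)}$, the first claim
follows. The second is the case $a=m$.
\end{proof}

From now on, we put $n_j:=n_1+j-1$ for $j\le0$. The finite numbers $n_j$ are then strictly
increasing integers.

\begin{lemma}\label{lem:growth}
For every block $I_k$, we have
\begin{align}
  h(n)-h(n-\gamma-1)&\ge D_k &&\text{for all } n\ge n_k,\label{eq:lower}\\
  \Delta(m)&\le2^{1-l}D_k &&\text{for all integers } l\ge0 \text{ and } m<n_{k-l+1}.
  \label{eq:upper}
\end{align}
\end{lemma}

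\begin{proof}
A maximal $2^{-n_k}$-separated subset of $\SC$ has at least $2^{h(n_k)}$ points and is covered
by $2^{h(n_k-1)}$ balls of radius $2^{1-n_k}$. One of these balls contains at least $2^{D_k}$
of the points. If $n-\gamma-1\ge n_k-1$, then \eqref{eq:lower} follows from
Lemma~\ref{lem:exchange} with $a=n-\gamma-1$, $b=n_k$, and $m=n_k-1$. Otherwise
$n-\gamma-1<n_k-1<n_k\le n$, and \eqref{eq:lower} follows from the monotonicity of $h$.

If $l<k$, then Definition~\ref{def:blocks} gives $\Delta(m)\le2D_{k-l}\le2^{1-l}D_k$ for
$m<n_{k-l+1}$. If $l\ge k$, then $m<n_1$ and $\Delta(m)=0$.
\end{proof}

\subsection{A spread-out measure for a single block}

By the Aoki--Rolewicz theorem, $\X$ has an equivalent quasi-norm of which some positive power
is subadditive. Hence $\X$ is metrizable, and every ball is a neighborhood of its center. It
follows that $B(x,r/(2K))$ lies in the interior $B(x,r)^\circ$.

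All random vectors below take values in separable subspaces. For such a vector $Z$ with law
$\mu$, define
\[
  Q(Z,r):=\sup_{x\in\X}\PP\bigl(Z\in B(x,r)^\circ\bigr).
\]
For $t\ne0$ and $Z'$ independent of $Z$, we have
\begin{equation}\label{eq:Q}
  \mu^\ast\bigl(B(x,\tfrac r{2K})\bigr)\le Q(Z,r),\qquad
  Q(tZ,|t|r)=Q(Z,r),\qquad Q(Z+Z',r)\le Q(Z,r).
\end{equation}
The last inequality follows by conditioning on $Z'$.

\begin{proposition}\label{prop:block}
There is $c_0=c_0(K,\theta)>0$ with the following property. For every block $I_k$ and every
$n^\ast\in I_k$, there is a random vector $V$ taking finitely many values in $\SC$ such that
\[
  Q(V,c_02^{-n})\le2^{-h(n)-1}\qquad\text{for all } n_k\le n\le n^\ast .
\]
\end{proposition}

\begin{proof}
Put $b:=n^\ast-\gamma$ and $L_0:=(2\gamma+1)(\gamma+1)$. Let $S$ be a maximal
$2^{-b}$-separated subset of $\SC$, and let $S'$ be a maximal
$2^{-(n^\ast+\gamma+1)}$-separated subset. Let $U,U'$ be independent and uniform on $S,S'$,
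and set
\[
  V:=z_0+\theta\,(U+U')\in\SC,\qquad c_0:=\theta\,2^{-L_0-3\gamma}.
\]
Fix $n_k\le n\le n^\ast$, and put $m:=n+L_0$. By \eqref{eq:Q}, it suffices to bound one of
$Q(U,2^{-m-3\gamma})$ and $Q(U',2^{-m-3\gamma})$ by $2^{-h(n)-1}$.

\emph{Case 1: $m\le b$.} By Lemma~\ref{lem:exchange}, a ball of radius $2^{-m}$ contains at
most $2^{h(n^\ast)-h(m)}$ points of $S$. Since $\#S\ge2^{h(b)}$, we get
\[
  \log_2Q(U,2^{-m})\le h(n^\ast)-h(b)-h(m).
\]
By \eqref{eq:upper} with $l=0$, we have $h(n^\ast)-h(b)\le2\gamma D_k$. Applying
\eqref{eq:lower} $2\gamma+1$ times gives $h(m)\ge h(n)+(2\gamma+1)D_k$. The right-hand side is
therefore at most $-h(n)-D_k\le-h(n)-1$.

\emph{Case 2: $m>b$.} Then $n^\ast+\gamma+1\le m+2\gamma$. As $2K\le2^\gamma$, a ball of radius
$2^{-m-3\gamma}$ contains at most one point of $S'$. By \eqref{eq:lower},
\[
  \log_2\#S'\ge h(n^\ast+\gamma+1)\ge h(n^\ast)+1\ge h(n)+1 .\qedhere
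\]
\end{proof}

\subsection{Combining the blocks}\label{sub:assemble}

\begin{lemma}\label{lem:series}
Let $w$ be admissible for a set $\SC\subset\X$, not necessarily totally bounded. Let
$V_1,V_2,\ldots$ be independent, each taking finitely many values in $\SC$. Then
$Z:=z+\sum_kw_kV_k$ is a random vector with values in a compact subset of $\SC$, and
$Q(Z,w_kr)\le Q(V_k,r)$ for all $k$ and $r$.
\end{lemma}

\begin{proof}
Let $S_k$ be the range of $V_k$. The series $\sum_kw_kx_k$ is uniformly Cauchy on
$\prod_kS_k$. Otherwise, there would be $\eps>0$ and infinitely many disjoint index intervals,
on each of which some choice of the $x_k$ gives a sum of quasi-norm greater than $\eps$.
Joining these choices would produce a divergent series, contrary to admissibility. The sum is
therefore continuous on the compact space $\prod_kS_k$, which proves the first claim. The
second follows from \eqref{eq:Q}, since $Z-w_kV_k$ is independent of $V_k$.
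\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Steps 1--3, we assume that there are infinitely many blocks. Let $V_1,V_2,\ldots$ be
independent, with $V_k$ given by Proposition~\ref{prop:block} for $n^\ast=\max I_k$.

\emph{Step 1: Part (i).} By Lemma~\ref{lem:series} and \eqref{eq:Q}, the law of
$z+\sum_kw_kV_k$ attains the profile $c_1w_{k(n)}$, where $c_1:=c_0/(2K)$.

\emph{Step 2: Cases (a) and (b).} Here \eqref{eq:theta} holds with $\theta=2^{-1/q}$. Every
positive sequence with $\sum_kw_k^q\le1$ is admissible. Indeed,
$\sum_{k=i}^jw_kx_k\in(\sum_{k=i}^jw_k^q)^{1/q}\,\SC$, so the series converges. As $\SC$ is
closed, we can take $z=0$ in case (b), and $z=(1-\sum_kw_k)x_0$ with $x_0\in\SC$ in case (a).
If $[\rho]_q\le c_1/2$, we can choose such a sequence with $c_1w_k\ge\sup_{I_k}\rho_n$ and
apply Step~1.

\emph{Step 3: Case (c).} Now $\theta=\frac12$. Assume that $[\rho]_q\le c_1/(3\tau)$, and put
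$w_k:=c_1^{-1}\sup_{I_k}\rho_n$. By choosing a preimage of each value, write
$V_k=T\widetilde V_k$ with $\widetilde V_k\in B_\Y$. Let $(\xi_k)$ be independent random signs,
independent of $(V_k)$. By the type inequality, the series
\[
  \widetilde Z:=\sum_k\xi_kw_k\widetilde V_k
\]
converges in $L^q(\PP;\Y)$, and $\EE\|\widetilde Z\|\le\frac13$. Hence
$\PP(\widetilde Z\in B_\Y)\ge\frac23$. The law of $\widetilde Z$ lives on a separable Banach
space and is thus inner regular. So there is a compact set $M\subset B_\Y$ with
$\PP(\widetilde Z\in M)\ge\frac12$.

Let $n\in I_k$ and $w_k>0$. Conditioning on all signs and all $V_j$ with $j\ne k$ gives
$Q(T\widetilde Z,c_0w_k2^{-n})\le2^{-h(n)-1}$. Let $\mu$ be the law of $T\widetilde Z$
conditioned on $\widetilde Z\in M$. This conditioning at most doubles probabilities. Therefore
$\mu$ attains $\rho$, and it is concentrated on the compact set $T(M)\subset\SC$.

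\emph{Step 4: Finitely many blocks.} Let $I_{k_0}$ be the last block. Take $V_k$ as before for
$k<k_0$, and constant for $k>k_0$; in Step~3, put $w_k=0$ for $k>k_0$. For $V_{k_0}$, use an
arbitrary $n^\ast\in I_{k_0}$. The preceding steps give a probability measure $\mu_{n^\ast}$
on the compact metrizable space $\overline\SC$ with
\[
  \mu_{n^\ast}\bigl(B(x,c_0w_{k(n)}2^{-n})^\circ\bigr)\le2^{-h(n)}
  \qquad\text{for } x\in\X \text{ and } n_1\le n\le n^\ast \text{ with } w_{k(n)}>0.
\]
Let $\mu$ be a weak limit point as $n^\ast\to\infty$. Upper bounds for open sets pass to weak
limits, so $\mu$ satisfies these bounds without the restriction $n\le n^\ast$. Now apply the
first inequality in \eqref{eq:Q}.
\end{proof}

\section{Optimality of the summability condition}\label{sec:converse}

In this section, $\SC$ and $q$ are as in Theorem~\ref{thm:converse}. Thus $K=1$, and
\eqref{eq:theta} holds with $\theta=\min\{\frac12,2^{-1/q}\}$, so that $\gamma$ depends only on
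$q$. We assign to each $x\in\SC$ a budget of size at most one, distributed over the scales.
The elements that use little of their budget near a given block can be covered by few small
sets. If $[\rho]_q$ is large, every element is of this kind for some block.

\subsection{Distributing the norm over the scales}

\begin{lemma}\label{lem:functional}
There are non-increasing functions $F_x:(0,\infty)\to[0,1]$, $x\in\SC$, and a constant $A>0$,
depending only on $q$ (and $\eta$), with the following property. Let $0<r\le R$ and
$\lambda>0$. If $x,x'\in\SC$ satisfy $\|x-x'\|\le R$ and
\[
  F_x(r)-F_x(2R)\le\lambda^q,\qquad F_{x'}(r)-F_{x'}(2R)\le\lambda^q,
\]
then $x-x'\in A\lambda\,\SC+B(0,4r)$.
\end{lemma}

\begin{proof}
\emph{Case (a).} Put $F_x(r):=\inf\{\|y\|_\Y^q:\|x-Ty\|\le r\}$. Choose $y$ with
$\|x-Ty\|\le r$ and $\|y\|_\Y^q\le F_x(r)+\lambda^q$, and choose $y'$ likewise for $x'$. The
point $T\frac{y+y'}2$ has distance at most $\frac R2+r\le2R$ from both $x$ and $x'$. Hence
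\[
  \Bigl\|\frac{y+y'}2\Bigr\|_\Y^q\ge\frac{F_x(2R)+F_{x'}(2R)}2,
\]
and uniform convexity gives $\eta\|y-y'\|_\Y^q\le2\lambda^q$. Since $\|x-x'-T(y-y')\|\le2r$,
we can take $A=(2/\eta)^{1/q}$.

\emph{Case (b).} Put $F_x(r):=\sum_ja_j^{-q}(|x_j|^q-r^q)_+$. Then
\[
  F_x(r)-F_x(2R)=\sum_ja_j^{-q}\bigl(\min\{|x_j|,2R\}^q-r^q\bigr)_+ .
\]
Let $v:=x-x'$ and $J:=\{j:|v_j|>4r\}$. For $j\in J$, one of $|x_j|$ and $|x'_j|$ is at least
$|v_j|/2$, and $|v_j|/2\le2R$. So the $j$-th term of the sum for $x$ or for $x'$ is at least
$(2^{-q}-4^{-q})(|v_j|/a_j)^q$. It follows that
\[
  \sum_{j\in J}(|v_j|/a_j)^q\le(A\lambda)^q,\qquad A^q:=\frac2{2^{-q}-4^{-q}} .
\]
The part of $v$ indexed by $J$ thus lies in $A\lambda\,\SC$, and the rest has norm at most
$4r$.
\end{proof}

\subsection{Constructing an efficient cover}\label{sub:cover}

Put $L:=2\gamma+9$. Given $n\in I_k$ and $\lambda>0$, define
\begin{equation}\label{eq:radii}
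  m_0:=n-L,\qquad m_i:=n_{k-L-i}\quad(i\ge1),\qquad
  r_i:=A\,2^i\lambda\,2^{-m_i}\quad(i\ge0).
\end{equation}
The integers $m_i$ decrease strictly, and $r_i\uparrow\infty$. Let
\[
  W(n,\lambda):=\bigl\{x\in\SC:\ F_x(r_i)-F_x(20r_{i+1})\le(2^i\lambda)^q
  \text{ for all } i\ge0\bigr\}.
\]

\begin{lemma}\label{lem:W}
The set $W(n,\lambda)$ is a union of at most $2^{h(n)-7D_k/8}$ sets of diameter at most
$10r_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: One refinement.} Let $\varnothing\ne G\subset W(n,\lambda)$ have diameter at most
$10r_{i+1}$, and fix $x'\in G$. Apply Lemma~\ref{lem:functional} with $r=r_i$, $R=10r_{i+1}$,
and $2^i\lambda$ in place of $\lambda$. Each $x\in G$ can be written as
\[
  x=x'+A2^i\lambda\,y_x+e_x,\qquad y_x\in\SC,\quad\|e_x\|\le4r_i .
\]
This implies $\|y_x\|\le20\cdot2^{-m_{i+1}}+4\cdot2^{-m_i}\le2^{5-m_{i+1}}$.

Take a maximal $2^{-m_i}$-separated subset of $\SC\cap B(0,2^{5-m_{i+1}})$. By
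Lemma~\ref{lem:exchange}, it has at most $2^{h(m_i+\gamma)-h(m_{i+1}-5)}$ points. Assign to each
$x\in G$ one of these points within distance $2^{-m_i}$ of $y_x$. Two elements with the same
assigned point have distance at most $2r_i+8r_i$. Hence $G$ splits into at most
$2^{h(m_i+\gamma)-h(m_{i+1}-5)}$ sets of diameter at most $10r_i$.

\emph{Step 2: Counting.} For large $i$ we have $\diam\SC\le10r_i$. Starting there and iterating
Step~1, we split $W(n,\lambda)$ into at most $2^\Sigma$ sets of diameter at most $10r_0$, where
\[
  \Sigma:=h(m_0+\gamma)+\sum_{i\ge1}\bigl(h(m_i+\gamma)-h(m_i-5)\bigr).
\]
Since $m_0+\gamma\le n-\gamma-1$, the first term is at most $h(n)-D_k$ by \eqref{eq:lower}. For
$i\ge1$ we have $m_i+\gamma\le n_{k-L-i+\gamma}$. Thus \eqref{eq:upper}, with $l=L+i-\gamma$,
bounds the $i$-th term of the sum by $(\gamma+5)2^{1+\gamma-L-i}D_k$. The sum is therefore at
most $(\gamma+5)2^{-\gamma-8}D_k\le D_k/8$.
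\end{proof}

\begin{proposition}\label{prop:cover}
There is a constant $C$, depending only on $q$ (and $\eta$), with the following property. If
$[\rho]_q>C$, then $\SC$ is covered by finitely many sets $G_\iota$, with associated integers
$n(\iota)\ge n_1$, such that
\[
  \rho_{n(\iota)}>0,\qquad \diam G_\iota\le\rho_{n(\iota)}2^{-n(\iota)},\qquad
  \sum_\iota2^{-h(n(\iota))}<1 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: The sets.} The constant $C$ is fixed in Step~3. Choose a finite set $\Gamma$ of
block indices, and integers $\nu_k\in I_k$ for $k\in\Gamma$, such that $\rho_{\nu_k}>0$ and
$\sum_{k\in\Gamma}\rho_{\nu_k}^q>C^q$. Put $\lambda_k:=\rho_{\nu_k}/(10A2^L)$, and let
$r_{k,i}$ be the radii \eqref{eq:radii} for $(n,\lambda)=(\nu_k,\lambda_k)$. Then
$10r_{k,0}=\rho_{\nu_k}2^{-\nu_k}$.

Split each $W(\nu_k,\lambda_k)$ as in Lemma~\ref{lem:W}, and associate the integer $\nu_k$ with
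its pieces. By \eqref{eq:kbound},
\[
  \sum_\iota2^{-h(n(\iota))}\le\sum_{k\in\Gamma}2^{-7D_k/8}
  \le2^{-7/8}+2^{-7/4}+2^{-7/2}+2^{-7}+2^{-14}+\cdots<1 .
\]
It remains to show that the sets $W(\nu_k,\lambda_k)$ cover $\SC$.

\emph{Step 2: Dominant indices.} Let
\[
  \Gamma_0:=\{k\in\Gamma:\ \lambda_j\le2^{|j-k|/2}\lambda_k\text{ for all } j\in\Gamma\}.
\]
Given $j\in\Gamma$, let $k\in\Gamma$ maximize $2^{-|j-k|/2}\lambda_k$. Then
$\lambda_j\le2^{-|j-k|/2}\lambda_k$, and $k\in\Gamma_0$ by the triangle inequality. Therefore
\begin{equation}\label{eq:peaks}
  \sum_{j\in\Gamma}\lambda_j^q\le\Bigl(\sum_{l\in\Z}2^{-|l|q/2}\Bigr)
  \sum_{k\in\Gamma_0}\lambda_k^q .
\end{equation}

Fix $i\ge0$, and let $k,k'\in\Gamma_0$ with $k'-k\ge2L+16$. By \eqref{eq:radii},
\[
  r_{k,i}\ge A2^i\lambda_k2^{-n_{k-i+1}},\qquad
  20r_{k',i+1}=40A2^i\lambda_{k'}2^{-n_{k'-L-i-1}} .
\]
Since $n_{k'-L-i-1}-n_{k-i+1}\ge k'-k-L-2$ and $\lambda_{k'}\le2^{(k'-k)/2}\lambda_k$, we get
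\[
  \frac{20r_{k',i+1}}{r_{k,i}}\le40\cdot2^{L+2-(k'-k)/2}\le\frac{40}{64}<1 .
\]
So the intervals $[r_{k,i},20r_{k,i+1}]$ are disjoint when $k$ runs through the elements of
$\Gamma_0$ in one residue class modulo $2L+16$. As $F_x$ is monotone with values in $[0,1]$, we
conclude that
\begin{equation}\label{eq:overlap}
  \sum_{k\in\Gamma_0}\bigl(F_x(r_{k,i})-F_x(20r_{k,i+1})\bigr)\le2L+16
  \qquad\text{for all } x\in\SC,\ i\ge0 .
\end{equation}

\emph{Step 3: Covering.} Suppose that $x\in\SC$ lies in none of the sets $W(\nu_k,\lambda_k)$.
For each $k\in\Gamma$, one of the defining inequalities then fails, and hence
\[
  \lambda_k^q\le\sum_{i\ge0}2^{-iq}\bigl(F_x(r_{k,i})-F_x(20r_{k,i+1})\bigr).
\]
Summing over $\Gamma_0$ and using \eqref{eq:peaks} and \eqref{eq:overlap}, we obtain
\[
  \sum_{k\in\Gamma}\rho_{\nu_k}^q
  \le(10A2^L)^q\,\frac{2L+16}{1-2^{-q}}\sum_{l\in\Z}2^{-|l|q/2}=:C^q .
\]
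With this value of $C$, this contradicts the choice made in Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Suppose that $[\rho]_q>C$, and take the cover from Proposition~\ref{prop:cover}. Each $G_\iota$
lies in a ball of radius $\rho_{n(\iota)}2^{-n(\iota)}$. If $\mu$ attains $\rho$, then
$\mu^\ast(\SC)\le\sum_\iota2^{-h(n(\iota))}<1$.
\end{proof}

\appendix
\section{Postponed proofs for the applications}\label{app}

\subsection{Entropy of ellipsoids and proof of Corollary~\ref{cor:finite}}
\label{app:ellipsoid}

\begin{lemma}\label{lem:ellipsoid}
For $0<q<\infty$ there is $\beta=\beta(q)\in\N$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item Let $\mathcal E$ be a $q$-ellipsoid with $a_j=2^{-\ell_j}$ for integers
  $\ell_1<\ell_2<\cdots$, and with $\dim H_j=M_j$. Put $\Phi(n):=\sum_jM_j(n-\ell_j+1)_+$ and
  $h_{\mathcal E}(n):=\log_2\cn(\mathcal E,2^{-n})$. Then
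  $\frac12\Phi(n-\beta)\le h_{\mathcal E}(n)\le3\Phi(n)$ for all $n\in\Z$.
\item If $\SC$ satisfies \eqref{eq:theta}, then some $q$-ellipsoid $\mathcal E$ satisfies
  $\frac14h(n-\beta)\le h_{\mathcal E}(n)\le12(\gamma+1)h(n)$ for all $n\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\ell_j\le n$, a volume comparison shows that the ball of radius $a_j$ in $H_j$ has a
$2^{-n-1}$-net with at most $(1+2^{n+2-\ell_j})^{M_j}\le2^{3M_j(n-\ell_j+1)}$ points. For
$\ell_j>n$, the origin is such a net. Taking products and moving the centers into $\mathcal E$
gives the upper bound.

Choose $\beta$ with $\sum_{l\ge0}2^{(1-\beta-l/2)q}\le1$. Let $n\ge\ell_1$, and let $k$ be
maximal with $\ell_k\le n$. Then $\mathcal E$ contains the product over $j\le k$ of the balls of
radius $2^{1-\beta-(k-j)/2}a_j$ in $H_j$. Comparing volumes and using $k-j\le n-\ell_j$, we get
\[
  h_{\mathcal E}(n+\beta)\ge\sum_{j\le k}M_j\Bigl(n-\ell_j+1-\frac{k-j}2\Bigr)
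  \ge\frac12\Phi(n).
\]

(ii) Take $\ell_j=n_j$ and $M_j=\lceil D_j\rceil\le2D_j$. For $m\in I_k$,
Lemma~\ref{lem:growth} gives
\[
  \tfrac12\Delta(m)\le D_k\le\sum_{j:\,\ell_j\le m}M_j\le4D_k
  \le4\bigl(h(m)-h(m-\gamma-1)\bigr).
\]
Summing over $n_1\le m\le n$ yields $\frac12h(n)\le\Phi(n)\le4(\gamma+1)h(n)$. Now apply (i).
\end{proof}

If $m\le n$ lie in the same block of a set $\SC$, then Definition~\ref{def:blocks} and
\eqref{eq:kbound} give
\begin{equation}\label{eq:length}
  h(n)\le h(m)+2(n-m)D_{k(m)}\le\bigl(1+2(n-m)\bigr)h(m).
\end{equation}
Consequently, each block contains only boundedly many integers from any range on which
$h(n)\asymp2^{sn}$.

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
We may assume that $\#\SC\ge2$. A ball of radius $\eps$ contains at most $5^d$ points of an
$\frac\eps2$-separated set, so $\Delta(n)\le d\log_25$. By \eqref{eq:kbound}, there are at most
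$3+\log_2d$ blocks. Theorem~\ref{thm:main}(ii)(a) shows that the constant profile
$c'/\log_2(2d)$ is attainable, with $c'$ absolute. Given $\eps>0$, use the integer $n$ with
$2^{-n}\le\eps<2^{1-n}$. If $n<n_1$, then $\cn(\SC,\eps)=1$ and there is nothing to prove.

For the last claim, let $J$ be maximal with $2^{J+1}\le d$. Consider the $1$-ellipsoid with
$\ell_j=j$ and $M_j=2^j$ for $1\le j\le J$. It is convex and has dimension at most $d$. By
Lemma~\ref{lem:ellipsoid}, we have $h(n)\asymp2^n$ for $\beta<n\le J$, with absolute constants.
By \eqref{eq:length}, the number of blocks is $\gtrsim J$. Theorem~\ref{thm:converse} now shows
that an attainable constant profile is $\lesssim1/J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:integral}}\label{app:integral}

We first discretize the integral condition.

\begin{lemma}\label{lem:discrete}
Let $\psi$ be a correction, $b>1$, and $0<q<\infty$.
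\begin{enumerate}[label=(\roman*)]
\item If $\int_0^1\psi(r)^q\frac{dr}r<\infty$, there is a positive sequence $u\in\ell^q$ with the
  following property. If $\sup_x\mu^\ast(B(x,u_nb^{-n}))\le\exp(-c\,b^{ns})$ for some $c>0$ and
  all large $n$, then $\sup_x\mu^\ast(B(x,r))=o(f_\psi(r))$.
\item If $\int_0^1\psi(r)^q\frac{dr}r=\infty$, there is a bounded non-negative sequence
  $u\notin\ell^q$ such that, for each $M>0$, we have $f_\psi(u_nb^{-n})\le\exp(-Mb^{ns})$ for all
  large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By monotonicity, the integral and the two series $\sum_n\psi(b^{-n})^q$ and
$\sum_n\psi(b^{-2n})^q$ converge or diverge together.

(i) Choose $u\in\ell^q$ with $\psi(b^{-n})=o(u_n)$. For small $r$, let $n$ be maximal with
$r\le u_nb^{-n}$. Then $n\to\infty$ as $r\downarrow0$, and eventually
$u_{n+1}b^{-n-1}<r\le b^{-n-1}$. Hence
\[
  \frac{\psi(r)}r\le\frac{\psi(b^{-n-1})}{u_{n+1}}\,b^{n+1}=o(b^n).
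\]
Thus $\mu^\ast(B(x,r))\le\exp(-c\,b^{ns})\le f_\psi(r)^2$ for all small $r$.

(ii) Choose $u\notin\ell^q$ with $0\le u_n=o(\psi(b^{-2n}))$. Replace $u_n$ by $0$ whenever
$u_n<b^{-n}$; we still have $u\notin\ell^q$. If $u_n>0$, then $r:=u_nb^{-n}\ge b^{-2n}$. So
$\psi(r)/r\ge b^n\psi(b^{-2n})/u_n$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
We use Lemma~\ref{lem:discrete} with $b=2$. Given $u$ from that lemma and a large integer $n_0$,
let $\rho_n:=u_n$ for $n\ge n_0$, and $\rho_n:=0$ otherwise. By \eqref{eq:length}, the blocks
have bounded length. In particular, there are infinitely many of them.

(i) We have $[\rho]_q^q\le\sum_{n\ge n_0}u_n^q$. For large $n_0$, the profile is therefore
attainable by Theorem~\ref{thm:main}(ii). Since $h(n)\gtrsim2^{ns}$,
Lemma~\ref{lem:discrete}(i) applies. The mass distribution principle gives
$\CalH^{f_\psi}(\SC)=\infty$.

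(ii) As the blocks have bounded length, $[\rho]_q=\infty$ for every $n_0$. If $n_0$ is large,
then $f_\psi(u_n2^{-n})\le2^{-2h(n)}$ for $n\ge n_0$. The cover from
Proposition~\ref{prop:cover} then satisfies
\[
  \sum_\iota f_\psi(\diam G_\iota)\le\sum_\iota2^{-2h(n(\iota))}\le2^{-h(n_0)} .
\]
Letting $n_0\to\infty$ gives $\CalH^{f_\psi}(\SC)=0$. The same applies to
$f_\psi^c=f_{c^{1/s}\psi}$, so the last claim follows from the mass distribution principle.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:compression}}\label{app:compression}

\begin{proof}
Let $m$ be so large that $m':=m+\lceil2\log_2m\rceil\le2m$. By \eqref{eq:lower}, there is a
smallest $n$ with $h(n)>m'$. Then $h(n-1)\le m'$, so $\delta_{m'}\le2^{1-n}$. Let $k:=k(n)$. If
$k\ge2$, then $2^{k-2}\le D_{k-1}\le h(n-1)\le2m$. In any case, $k\le\log_2m+3$.

The balls of radius $c\,w_k2^{-n}$ around the points of $\CalA_m$ have total outer measure at
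most $2^{m-h(n)}\le m^{-2}$. The Borel--Cantelli lemma gives the first claim.

Now let $w_k=1/(C_0k^\alpha)$. If some $x$ satisfies both the first claim and
$\dist(x,\CalA_m)=\mathcal O(m^{-t})$, then $\delta_{2m}=\mathcal O(m^{-t}(\log m)^\alpha)$. This
forces $t\le t^\ast$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:besov}}\label{app:besov}

We use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item We have $B^{s_2}_{p_2,\min\{p_2,q_2\}}(\Omega)\hookrightarrow\X\hookrightarrow
  B^{s_2}_{p_2,\infty}(\Omega)$; see \cite[Section~2.3.2]{Tri83}.
\item If $t-s_2>d(1/p_1-1/p_2)_+$, then for each $m\in\N$ the unit ball of $B^t_{p_1,q}(\Omega)$
  is covered by $2^m$ balls in $\X$ of radius $\lesssim m^{-(t-s_2)/d}$. This is
  \cite[Theorem~1.97]{Tri06} combined with (F1).
\item For $\delta>0$, we have $B^{s_1}_{p_1,q}(\R^d)=
  \bigl(B^{s_1-\delta}_{p_1,q}(\R^d),B^{s_1+\delta}_{p_1,q}(\R^d)\bigr)_{1/2,q}$; see
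  \cite[Section~2.4.2]{Tri83}.
\item Fix a sufficiently smooth system of compactly supported Daubechies wavelets, normalized as
  $\Psi(2^j\cdot{}-m)$. Let $c_j(g)$ be the sequence of coefficients of $g$ on level $j$. Then the
  quasi-norm of $g$ in $B^t_{p,r}(\R^d)$ is equivalent to the $\ell^r$ quasi-norm of
  $\bigl(2^{j(t-d/p)}\|c_j(g)\|_{\ell^p}\bigr)_j$; see \cite[Theorem~1.64]{Tri06}. One system
  serves for any finite set of parameters $(t,p,r)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:besov}]
Put $b:=2^{s_1-s_2}$, so that $b^{js}=2^{jd}$.

\emph{Step 1: Existence.} Fix one mother wavelet $\Psi$. Let $\Lambda_j$ be the set of
$m\in\Z^d$ for which $\Psi(2^j\cdot{}-m)$ has its support in $\Omega$. Then
$\#\Lambda_j\asymp2^{jd}$ for $j\ge j_0$, if $j_0$ is large. Given a bounded positive sequence
$v$ and independent random signs $\xi_{j,m}$, put
\[
  Z:=\sum_{j\ge j_0}v_j2^{-js_1}\sum_{m\in\Lambda_j}\xi_{j,m}\Psi(2^j\cdot{}-m).
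\]
By (F1) and (F4), the $j$-th term has quasi-norm $\lesssim v_jb^{-j}$ in $\X$. So $Z$ depends
continuously on the signs and has compact range. By (F4), this range lies in $\SC$ whenever the
$\ell^q$ quasi-norm of $(v_j)_{j\ge j_0}$ is small enough.

The coefficients indexed by $\Lambda_j$ are the same for all extensions to $\R^d$ of a
distribution on $\Omega$. Hence, by (F1) and (F4), two realizations of $Z$ that differ in at
least $\#\Lambda_j/4$ signs on level $j$ have distance $\gtrsim v_jb^{-j}$ in $\X$. Consider a
ball whose radius is a small multiple of $v_jb^{-j}$. The level-$j$ signs of all realizations in
it lie in one Hamming ball of radius $\#\Lambda_j/4$. By Hoeffding's inequality and
\eqref{eq:Q}, the law $\mu$ of $Z$ satisfies
\[
  \mu^\ast\bigl(B(x,c\,v_jb^{-j})\bigr)\le\exp(-\#\Lambda_j/8)
  \qquad\text{for } x\in\X,\ j\ge j_0,
\]
with $c>0$ independent of $v$ and $j_0$.

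For $q=\infty$, a small constant sequence $v$ proves (ii). For $q<\infty$ and a convergent
integral, take $u$ from Lemma~\ref{lem:discrete}(i), put $v:=u/c$, and choose $j_0$ large. This
gives the conclusions of Theorem~\ref{thm:integral}(i).

\emph{Step 2: Non-existence.} Let $q<\infty$, let the integral diverge, and take $u$ from
Lemma~\ref{lem:discrete}(ii). Choose $\delta>0$ with $s_1-\delta-s_2>d(1/p_1-1/p_2)_+$. Let
$U_\pm$ be the unit ball of $B^{s_1\pm\delta}_{p_1,q}(\Omega)$, and put
\[
  G_j:=2^{-j\delta}U_-+2^{j\delta}U_+ .
\]
By (F2) with $m=2^{jd}$, the set $G_j$ is a union of at most $4^{2^{jd}}$ sets of diameter at
most $A'b^{-j}$ in $\X$, where $A'$ does not depend on $j$.

Let $x\in\SC$. Apply (F3) to an extension of $x$, and evaluate Peetre's functional at the points
$2^{-2j\delta}$. This gives a positive sequence $\lambda\in\ell^q$ with $x\in\lambda_jG_j$ for
all $j$. Since $u\notin\ell^q$, we have $A'\lambda_j\le u_j$ for infinitely many $j$. As $G_j$ is
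star-shaped about the origin, it follows that $\SC\subset\bigcup_{j\ge j_1}(u_j/A')\,G_j$ for
every $j_1$. Therefore
\[
  \CalH^{f_\psi}(\SC)\le\lim_{j_1\to\infty}\sum_{j\ge j_1}4^{2^{jd}}f_\psi(u_jb^{-j})=0,
\]
by Lemma~\ref{lem:discrete}(ii) with $M=2$. The statement about measures follows as in the proof
of Theorem~\ref{thm:integral}(ii).
\end{proof}

\end{document}
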